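\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\fr}{\mathfrak}

\title{Normality of projective compactifications of reductive groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/K$ be a symmetric space of a complex reductive group, and let $v$ be a $K$-fixed vector in a $G$-module $V$. We give a finite combinatorial criterion for the normality of $\overline{G[v]}\subset\PP(V)$, with no restriction on the number of closed orbits. The criterion is new already for group compactifications. When $V$ and $G/K$ are irreducible, non-normality occurs only for non-simply-laced groups, for $\mathrm{Sp}_{4r}/(\mathrm{Sp}_{2r}\times\mathrm{Sp}_{2r})$ and $\mathrm{SO}_{4r+2}/\mathrm{GL}_{2r+1}$ with $r\ge2$, and for $\mathrm E_6/(\mathrm{Spin}_{10}\cdot\C^*)$. We determine exactly when it occurs.
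\end{abstract}

\maketitle

\section{Introduction}

\subsection{The varieties}
Let $G$ be a connected complex reductive group, $\sigma$ an involution of $G$, and $K=(G^\sigma)^\circ$. Fix a maximal $\sigma$-split torus $A$ and a maximal torus $T\supset A$. Choose the positive roots so that $\beta>0$ and $\sigma\beta\ne\beta$ imply $\sigma\beta<0$.

The nonzero vectors $\beta-\sigma\beta$ form the restricted root system $R$, which may be non-reduced. Let $\Delta$ be its base and $W$ its Weyl group. The multiplicity $m_\alpha$ of a vector $\alpha\neq0$ is the number of roots $\beta$ with $\beta-\sigma\beta=\alpha$. We write $(\ ,\ )$ for an invariant scalar product on weights, and put $\Supp\lambda=\{\alpha\in\Delta:(\lambda,\alpha)\ne0\}$.

Let $\Omega$ be the lattice of characters of $T$ trivial on $T\cap K$, and $\Omega^+$ the set of dominant ones. The simple module $V(\mu)$ has a nonzero $K$-fixed vector $v_\mu$ exactly when $\mu\in\Omega^+$, and $v_\mu$ is then unique up to a scalar. For a finite nonempty set $\Sigma\subset\Omega^+$ put
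\[
X_\Sigma=\overline{G\cdot\Big[\sum_{\mu\in\Sigma}v_\mu\Big]}\ \subset\ \PP\Big(\bigoplus_{\mu\in\Sigma}V(\mu)\Big),\qquad X_\lambda=X_{\{\lambda\}} .
\]
Every $\overline{G[v]}$ with $v$ a nonzero $K$-fixed vector is of this form. \emph{We assume throughout that no irreducible component of $R$ is orthogonal to $\Sigma$.} This is no loss of generality, because the normal subgroup corresponding to such a component acts trivially.

In the \emph{group case}, $G=G_0\times G_0$ and $\sigma$ exchanges the factors. Then $R$ is the root system of $G_0$, all roots have multiplicity $2$, and $X_\Sigma$ is the closure of the image of $G_0$ in $\PP\big(\bigoplus_\mu\mathrm{End}\,V_{G_0}(\mu)\big)$.

\subsection{Previous results}
In the group case, Timashev \cite[\S10]{T1} gave a normality criterion for arbitrary $\Sigma$. It requires decomposing arbitrary tensor products of representations of Levi subgroups, and he points out that it is therefore not effective in general. Bravi, Gandini, Maffei and Ruzzi \cite{BGMR} found a combinatorial criterion for compactifications of adjoint groups with one closed orbit. In particular they proved that $X_\lambda$ is normal if and only if every non-simply-laced component $\Delta'$ of $\Delta$ satisfies
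\begin{itemize}
\item[$(\star)$] if $\Supp\lambda\cap\Delta'$ contains a long root, then it contains the short simple root adjacent to a long one.
\end{itemize}
Gandini and Ruzzi \cite{GR} extended this to all semisimple groups, still assuming that there is only one closed orbit.

For symmetric spaces the question is raised in \cite[\S4.2]{BGMR}. It is observed there that $(\star)$, read in $R$, is not the right condition. Bravi, Gandini and Maffei \cite{BGM} later proved that $X_\lambda$ is normal when $R$ has type $\mathsf A$. The stronger property that the affine cone over $X_\lambda$ is normal is treated in \cite{Ka,DC,CDM}. Smoothness criteria for \emph{normal} embeddings are due to Timashev \cite{T1} for groups and to Ruzzi \cite{Ru} for symmetric spaces.

\subsection{Results}
Let $\Delta'$ be a non-simply-laced component of $\Delta$. Number its chain $\alpha_1,\dots,\alpha_r$ starting from the long end. Let $\alpha_s=\alpha_q$ be the first short root, and put $\alpha_\ell=\alpha_{q-1}$ and $d=|\alpha_\ell|^2/|\alpha_s|^2\in\{2,3\}$. We call $\Delta'$ \emph{resonant} if
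\begin{equation}\label{res}
d\,(m_{\alpha_\ell}-2)=m_{\alpha_s}+2m_{2\alpha_s}-2 .
\end{equation}
In the group case every non-simply-laced component is resonant.

Suppose that $\lambda\in\Omega^+$ violates $(\star)$ on $\Delta'$. Let $\alpha_p$ be the last long root in $\Supp\lambda\cap\Delta'$, and put
\[
\delta=\alpha_p+\dots+\alpha_q .
\]
Following \cite{BGMR}, we call $\lambda-\delta$ a \emph{little brother} of $\lambda$. We say that it is \emph{attached to} $\alpha_p$, and that it is \emph{resonant} if $\Delta'$ is.

Define the polytope and the lattice
\[
P=\conv(W\Sigma),\qquad \Lambda=\Z(\Sigma-\Sigma)+\Z R .
\]
For a vertex $\lambda\in\Sigma$ of $P$, let $H_\lambda$ be the Hilbert basis of the monoid $\cone(P-\lambda)\cap\Lambda$. This is the finite set of nonzero elements of the monoid that are not sums of two nonzero elements. Put
\[
H_\lambda^+=\{\gamma\in H_\lambda:\ (\gamma,\alpha)\ge0\text{ for all }\alpha\in\Delta\smallsetminus\Supp\lambda\}.
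\]

\begin{thmA}
The variety $X_\Sigma$ is normal if and only if, for every vertex $\lambda\in\Sigma$ of $P$ and every $\gamma\in H^+_\lambda$, one of the following holds:
\begin{itemize}
\item[(a)] $\lambda+\gamma\in\Sigma$;
\item[(b)] $-\gamma\in\Supp\lambda$;
\item[(c)] $\lambda+\gamma$ is a non-resonant little brother of $\lambda$.
\end{itemize}
It is smooth if and only if, in addition, each of these sets $H_\lambda$ is a basis of $\Lambda$.
\end{thmA}

In the group case (c) never occurs. Theorem A is then a normality criterion, free of tensor products, for the closure of any reductive group in any projective representation. In the situation considered in \cite{BGMR}, the Hilbert basis can be written down for every symmetric space.

\begin{thmB}
Suppose that $\lambda\in\Sigma\subset\lambda-\N\Delta$. Then $X_\Sigma$ is normal if and only if $\Sigma$ contains every resonant little brother of $\lambda$. In particular, $X_\lambda$ is normal if and only if $(\star)$ holds on every resonant component. Up to isogeny, the irreducible symmetric spaces with resonant root system are
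\begin{itemize}
\item the simple groups of types $\mathsf B_r,\mathsf C_r$ $(r\ge2)$, $\mathsf F_4$ and $\mathsf G_2$;
\item $\mathrm{Sp}_{4r}/(\mathrm{Sp}_{2r}\times\mathrm{Sp}_{2r})$ for $r\ge2$;
\item $\mathrm{SO}_{4r+2}/\mathrm{GL}_{2r+1}$ for $r\ge2$;
\item $\mathrm E_6/(\mathrm{Spin}_{10}\cdot\C^*)$.
\end{itemize}
For every other irreducible symmetric space, all the varieties $X_\lambda$ are normal.
\end{thmB}

What is new is the normality criterion. Compared with \cite{BGMR,GR}, it allows reductive groups, any number of closed orbits, and any involution. Theorem B settles the question of \cite[\S4.2]{BGMR}. Once normality is known, the smoothness statement is a reformulation of the criteria of \cite{T1,Ru}; we include a direct proof. Like \cite{BGMR}, we consider $K$-fixed vectors. For Hermitian spaces there are also $K$-eigenvectors with nontrivial character, and we do not treat those.

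The proof uses transversal slices, as in \cite{T1}. We find the minimal generators of the normalized slice by applying the surjectivity theorem of Chiriv\`\i{} and Maffei \cite{CM} to a Levi subgroup. The use of surjectivity theorems in normality questions goes back to \cite{Ka,DC,CDM}. It then remains to compute one branching coefficient for each little brother, and we do this with the radial Laplacian. No general rule for multiplying spherical functions is needed.

\section{Preliminaries}

We have $R\subset\Omega$, and $\langle\mu,\alpha^\vee\rangle\in\Z$ for $\mu\in\Omega$ and $\alpha\in R$. Restriction to $A$ is injective on $\Omega$. See \cite[\S26]{T2} for these facts and those used in the introduction.

Write $\nu\le\mu$ if $\mu-\nu\in\N\Delta$. For $\mu\in\Omega^+$ put $\Pi(\mu)=W\{\nu\in\Omega^+:\nu\le\mu\}$. This is the set of weights of the simple module of highest weight $\mu$ for the reduced root system $R_0$ of indivisible roots. Hence
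\begin{equation}\label{sum}
\Pi(\mu)=\conv(W\mu)\cap(\mu+\Z R),\qquad \Pi(\mu+\nu)=\Pi(\mu)+\Pi(\nu).
\end{equation}

Let $E(\mu)$ be the space of functions $g\mapsto\langle\xi,gv_\mu\rangle$ with $\xi\in V(\mu)^*$. Then $\C[G/K]=\bigoplus_{\mu\in\Omega^+}E(\mu)$. Let $\xi_\mu\in V(\mu)^*$ be the lowest weight vector with $\langle\xi_\mu,v_\mu\rangle=1$, and $f_\mu\in E(\mu)$ the corresponding function. We have $f_\mu f_\nu=f_{\mu+\nu}$. We use the following three known results.

\medskip\noindent\textbf{(F1)} (\cite[Appendix D]{T2}) Let $S=\bigoplus_{\mu\in\Gamma}E(\mu)$ be a finitely generated subalgebra of $\C[G/K]$. Its algebra of invariants under a maximal unipotent subgroup is $\C[\Gamma]$. This algebra is finitely generated, and it is normal if and only if $S$ is. Thus $S$ is normal if and only if $\Gamma=\Z\Gamma\cap\cone(\Gamma)$.

\medskip\noindent\textbf{(F2)} (\cite[Theorem A]{CM}; \cite{Ka} in the group case) Put $E(\le\mu)=\bigoplus_{\nu\in\Omega^+,\,\nu\le\mu}E(\nu)$. Then
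\[
E(\le\mu)\cdot E(\le\mu')=E(\le\mu+\mu')\qquad(\mu,\mu'\in\Omega^+).
\]
The cited theorem says that multiplication of sections of dominant line bundles on the wonderful compactification is surjective. For $G$ semisimple and simply connected, the sections of the bundle attached to $\mu$ pull back to $E(\le\mu)$ on $G/K$ \cite[\S1]{CM}, which gives the formula. For reductive $G$, pass to a finite cover that is the product of such a group and a torus. The torus only multiplies each space by a character.

\medskip\noindent\textbf{(F3)} (\cite[Chapters II, IV, V]{H2}, \cite[Part I]{HS}) Choose a $\sigma$-stable compact real form of $G$ whose conjugation preserves $T$. Give each $V(\mu)$ an invariant Hermitian product $(\ |\ )$. The spherical function $\varphi_\mu(g)=(gv_\mu|v_\mu)$ spans the $K$-invariants of $E(\mu)$. Its restriction to $A$ is a nonzero multiple of a $W$-invariant polynomial, the Jacobi polynomial
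\[
J_\mu=\sum_{\nu\in\Pi(\mu)}c_\nu e^\nu,\qquad c_\mu=1 .
\]
Put $k_\alpha=m_\alpha/2$ and $\rho=\frac12\sum_{\alpha\in R^+}k_\alpha\alpha$. Then $DJ_\mu=(\mu,\mu+2\rho)J_\mu$, where
\[
D=\square+\sum_{\beta\in R^+}k_\beta\frac{1+e^{-\beta}}{1-e^{-\beta}}\,\partial_\beta,\qquad
\square e^\nu=(\nu,\nu)e^\nu,\qquad \partial_\beta e^\nu=(\beta,\nu)e^\nu .
\]

\medskip
Comparing coefficients in this equation gives the recursion
\begin{equation}\label{rec}
\big(|\mu+\rho|^2-|\nu+\rho|^2\big)c_\nu=2\sum_{\beta\in R^+}k_\beta\sum_{j\ge1}(\nu+j\beta,\beta)\,c_{\nu+j\beta}.
\end{equation}
For $\alpha\in\Delta$ we have $\langle\rho,\alpha^\vee\rangle=\kappa_\alpha$, where $\kappa_\alpha=k_\alpha+2k_{2\alpha}>0$. If $n=\langle\mu,\alpha^\vee\rangle>0$, then \eqref{rec} gives
\begin{equation}\label{one}
c_{\mu-\alpha}=\frac{nk_\alpha}{n-1+\kappa_\alpha}.
\end{equation}

\begin{lem}\label{square}
If $\mu\in\Omega^+$ and $\alpha\in\Supp\mu$, then $E(2\mu-\alpha)\subset E(\mu)^2$.
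\end{lem}

\begin{proof}
The weight $2\mu-\alpha$ is dominant. By \eqref{one}, the coefficient of $e^{2\mu-\alpha}$ in $J_\mu^2-J_{2\mu}$ is
\[
\frac{2nk_\alpha}{n-1+\kappa_\alpha}-\frac{2nk_\alpha}{2n-1+\kappa_\alpha}\neq0 .
\]
Among the $J_\nu$ with $\nu<2\mu$, only $J_{2\mu-\alpha}$ involves this exponent. So $\varphi_\mu^2$ has a nonzero component in $E(2\mu-\alpha)$. The claim follows because $\C[G/K]$ is multiplicity free.
\end{proof}

\section{The affine case}

Let $B\subset\Omega^+\smallsetminus\{0\}$ be finite. Assume that no component of $R$ is orthogonal to $B$, and that $C=\cone(WB)$ contains no line. Put $\Lambda_B=\Z B+\Z R$ and $M=C\cap\Lambda_B$. Let $H$ be the Hilbert basis of $M$, and $H^+$ the set of its dominant elements. The set $H$ is $W$-stable. It generates the group $\Lambda_B$, since the span of $C$ contains $B$ and $R$.

Let $Y_B$ be the closure of $G\cdot\sum_{\gamma\in B}v_\gamma$ in $\bigoplus_{\gamma\in B}V(\gamma)$. Its coordinate ring $S$ is the subalgebra of $\C[G/K]$ generated by the $E(\gamma)$ with $\gamma\in B$.

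\begin{prop}\label{affine}
\textup{(i)} $Y_B$ is normal if and only if $H^+\subset B$.

\textup{(ii)} $Y_B$ is smooth if and only if it is normal and $H$ is a basis of $\Lambda_B$.
\end{prop}

\begin{proof}
Let $\Gamma=M\cap\Omega^+$ and $\widetilde S=\bigoplus_{\gamma\in\Gamma}E(\gamma)$. By averaging over $W$, choose a $W$-invariant homomorphism $\deg:\Lambda_B\to\Z$ that is positive on $M\smallsetminus\{0\}$. It vanishes on $R$, so \eqref{sum} gives
\begin{equation}\label{stay}
\Pi(\gamma)\subset M\smallsetminus\{0\}\qquad\text{for }\gamma\in\Gamma\smallsetminus\{0\}.
\end{equation}
By (F2), $\widetilde S$ is an algebra graded by $\deg$, with $\widetilde S_0=\C$. It contains $S$, so $S=\bigoplus_{\gamma\in\Gamma_B}E(\gamma)$ for a submonoid $\Gamma_B\subset\Gamma$.

\smallskip\noindent\emph{Step 1: $\Z\Gamma_B=\Lambda_B$.}
Let $\Delta_1$ be the union of the supports of the elements of $\Gamma_B$. It meets every component of $\Delta$. If $\gamma\in\Gamma_B$ and $\alpha\in\Supp\gamma$, then $2\gamma-\alpha\in\Gamma_B$ by Lemma \ref{square}. Hence $\alpha\in\Z\Gamma_B$, and all neighbours of $\alpha$ lie in $\Delta_1$. Therefore $\Delta=\Delta_1\subset\Z\Gamma_B$.

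\smallskip\noindent\emph{Step 2: $\Gamma\subset\cone(\Gamma_B)$.}
Let $\gamma\in\Gamma$. The rational polyhedron $\cone(\Gamma_B)\cap(\gamma+\cone(\Delta))$ is nonempty, because $\gamma\in\cone(WB)$ and $wb\le b$ for $w\in W$, $b\in B$. Choose a rational point $\eta$ of it that minimizes the height of $\eta-\gamma$.

Suppose $\eta\ne\gamma$. Since $|\eta-\gamma|^2>0$, some $\alpha\in\Delta$ has positive coefficient in $\eta-\gamma$ and satisfies $(\eta-\gamma,\alpha)>0$. Then $(\eta,\alpha)>0$. For $N$ sufficiently divisible we have $N\eta\in\Gamma_B$, and so $2N\eta-\alpha\in\Gamma_B$ by Lemma \ref{square}. For large $N$, the point $\eta-\alpha/(2N)$ contradicts minimality. Thus $\gamma=\eta$.

By Steps 1 and 2 and (F1), $S$ is normal if and only if $S=\widetilde S$.

\smallskip\noindent\emph{Step 3: the minimal generators of $\widetilde S$.}
Let $\fr m\subset\widetilde S$ be the ideal of elements of positive degree. By (F2) and \eqref{stay},
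\[
\fr m^2=\sum_{\gamma,\gamma'\in\Gamma\smallsetminus\{0\}}E(\le\gamma)\,E(\le\gamma')=\sum_{\gamma,\gamma'\in\Gamma\smallsetminus\{0\}}E(\le\gamma+\gamma').
\]
If $\nu\in\Gamma$ satisfies $\nu\le\gamma+\gamma'$, then $\nu\in\Pi(\gamma)+\Pi(\gamma')$, so $\nu\notin H$ by \eqref{stay}. Conversely, suppose $\nu=m+m'$ with $m,m'\in M\smallsetminus\{0\}$. Then $\nu\le\gamma+\gamma'$, where $\gamma,\gamma'$ are the dominant conjugates of $m,m'$. Hence
\begin{equation}\label{cot}
\fr m/\fr m^2\simeq\bigoplus_{\gamma\in H^+}E(\gamma).
\end{equation}
By the graded Nakayama lemma, $S=\widetilde S$ if and only if $H^+\subset B$. This proves (i).

\smallskip\noindent\emph{Step 4: smoothness.}
Assume that $Y_B$ is normal. Put $V=\bigoplus_{\gamma\in H^+}V(\gamma)$ and $v=\sum_{\gamma\in H^+}v_\gamma$. By \eqref{cot}, $Y_B\simeq\overline{Gv}$, and $V$ is the tangent space of this variety at $0$. So $Y_B$ is smooth if and only if $\fr gv=V$. The $A$-weights occurring in $v$ are the exponents of the $J_\gamma$, $\gamma\in H^+$. They lie in $\Lambda_B$ and include all of $H$.

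Suppose $\fr gv=V$. We have $\fr g=\fr k+\fr a+\fr q$, where $\fr q$ is spanned by the root vectors $x_\beta$ with $\sigma\beta\ne\beta$. Since $x_\beta+\sigma x_\beta\in\fr k$, we have $x_\beta\in\fr k+\Ad(a)\fr k$ for generic $a\in A$. As $\fr k$ kills $v$ and is stable under adjoints, $(a^{-1}x_\beta v|v)=0$ for generic $a$, hence for all $a\in A$. So $\fr qv$ is orthogonal to $U=\mathrm{span}(Av)$. Since $\fr av\subset U$ and $V=\fr av+\fr qv$, we get $U=\fr av$. Therefore
\[
|H|\le\dim U=\dim\fr av\le\mathrm{rank}\,\Lambda_B,
\]
and $H$ is a basis.

Conversely, suppose that $H$ is a basis. A reflection $s_\alpha$ permutes $H$, so it is a transposition of two elements $h,h'$. The vector $h-h'=\langle h,\alpha^\vee\rangle\alpha$ is primitive in $\Lambda_B$, so $\alpha=\pm(h-h')$. Hence $R$ consists of the differences of distinct $W$-conjugate elements of $H$.

Let $h_1,\dots,h_n$ be a $W$-orbit in $H$, ordered so that the $h_i-h_{i+1}$ are simple roots. The nonzero $A$-weights of $\fr g$ form the set $\frac12R$. So the $A$-weights of $V(h_1)$ form a $W$-stable subset of $h_1-\frac12\N\Delta$. They are therefore of the form $h_i$ or $(h_i+h_j)/2$. The weight space $V_{h_1}$ is the highest weight line, since the roots trivial on $A$ are orthogonal to $h_1$. For $n\geq 2$, the Poincar\'e--Birkhoff--Witt theorem gives $V_{(h_1+h_2)/2}=\fr g_{(h_2-h_1)/2}V_{h_1}$. By $W$-symmetry, each $V_{h_i}$ is a line and
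\[
V_{(h_i+h_j)/2}=\fr g_{(h_j-h_i)/2}V_{h_i}\qquad(i\neq j).
\]
The vector $v$ is a sum of nonzero vectors, one in each $V_h$ with $h\in H$. Hence $\fr av=\bigoplus_{h\in H}V_h$. For weight reasons $\fr g_{(h_j-h_i)/2}$ kills $V_h$ for $h\ne h_i$. So $\fr g_{(h_j-h_i)/2}\,v=V_{(h_i+h_j)/2}$, and $\fr gv=V$.
\end{proof}

\section{Slices}

We return to $X=X_\Sigma\subset\PP(V)$, where now $V=\bigoplus_{\mu\in\Sigma}V(\mu)$ and $v=\sum_{\mu\in\Sigma}v_\mu$.

\begin{lem}\label{cover}
Every closed $G$-orbit in $X$ meets $\{\xi_\lambda\ne0\}$ for some vertex $\lambda\in\Sigma$ of $P$.
\end{lem}

\begin{proof}
Since $V$ is multiplicity free, a closed orbit $O$ is the orbit of the highest weight line of $V(\lambda)$ for some $\lambda\in\Sigma$. It meets $\{\xi_\lambda\neq0\}$. We show that $\lambda$ is a vertex. If $O=X$, then $\Sigma=\{\lambda\}$ and this is clear.

Otherwise, a component of the exceptional divisor of the normalized blow-up of $O$ defines a $G$-invariant valuation of $\C(X)$ with centre $O$. It extends to a $G$-invariant valuation $\val$ of $\C(G/K)$ \cite[\S1]{Kn}. The map $\nu\mapsto\val(f_\nu)$ extends to a linear form $u$ on $\Omega$. By invariance, $\val$ is constant on $E(\nu)\smallsetminus\{0\}$. Lemma \ref{square} then gives $u(\alpha)\le0$ for $\alpha\in\Delta$. Thus $u(w\mu)\ge u(\mu)$ for $w\in W$ and $\mu\in\Sigma$.

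For $\mu\in\Sigma\smallsetminus\{\lambda\}$, the function $f_\mu/f_\lambda$ vanishes along $O$, so $u(\mu)>u(\lambda)$. Hence any vertex of $P$ at which $u$ is minimal lies in $W\lambda$, and $\lambda$ is a vertex.
\end{proof}

Fix a vertex $\lambda\in\Sigma$ of $P$ and put $I=\Delta\smallsetminus\Supp\lambda$. The stabilizer of the line $\C\xi_\lambda$ is a parabolic subgroup $L\ltimes N$, with Levi factor $L\supset T$. Since $\sigma\lambda=-\lambda$, the group $L$ is $\sigma$-stable and $\sigma(N)$ is opposite to $N$.

The pair $(L,\sigma)$ has restricted root system $R_I=R\cap\Z I$, with base $I$ and the same multiplicities. Its lattice of spherical weights contains $\Omega$. We denote its objects by $W_I$, $\Pi_I$, $E_I$, $J^I$, $\rho_I$, $D_I$. The weight $\lambda$ is a character of $L$, so $J^I_{\lambda+\gamma}=e^\lambda J^I_\gamma$.

Let $Z_\lambda$ be the closure of $L[v]$ in the affine chart $\{\xi_\lambda\ne0\}$.

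\begin{lem}\label{slice}
$X$ is normal (respectively smooth) if and only if $Z_\lambda$ is so for every vertex $\lambda\in\Sigma$ of $P$.
\end{lem}

\begin{proof}
Let $F$ be the set of $[y]\in\PP(V)$ such that $\langle\xi_\lambda,y\rangle\ne0$ and $\langle\eta\xi_\lambda,y\rangle=0$ for all $\eta\in\sigma(\fr n)$. It is $L$-stable. The local structure theorem \cite{BLV}, \cite[\S4]{T2} says that the action map $N\times F\to\{\xi_\lambda\ne0\}$ is an isomorphism.

For $\eta\in\sigma(\fr n)$ we have $(\sigma\eta)\xi_\lambda=0$ and $\eta+\sigma\eta\in\fr k$. Hence $\langle\eta\xi_\lambda,v\rangle=0$, that is, $[v]\in F$. Moreover $NL[v]$ is dense in $X$, because $\fr n+\fr l+\fr k=\fr g$. Therefore
\[
X\cap\{\xi_\lambda\ne0\}\simeq N\times Z_\lambda .
\]
The non-normal locus and the singular locus of $X$ are closed and $G$-stable. Each of them contains a closed orbit if it is nonempty. Now apply Lemma \ref{cover}.
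\end{proof}

For $\mu\in\Sigma$, let $\Br(\mu)$ be the set of highest weights of those $L$-isotypic components of $V(\mu)$ in which $v_\mu$ has a nonzero projection. These projections are mutually orthogonal and fixed by $(L^\sigma)^\circ$. Hence
\begin{equation}\label{branch}
E(\mu)|_L=\bigoplus_{\nu\in\Br(\mu)}E_I(\nu),\qquad J_\mu=\sum_{\nu\in\Br(\mu)}b_{\mu\nu}J^I_\nu\quad\text{with all }b_{\mu\nu}\ne0 .
\end{equation}
By triangularity, $\Br(\mu)\subset\Pi(\mu)$. The weight spaces of $V(\mu)$ whose weights differ from $\mu$ by a combination of roots of $L$ form a simple $L$-module. Consequently
\begin{equation}\label{top}
\Br(\mu)\cap(\mu+\Z I)=\{\mu\}.
\end{equation}

The ring $\C[Z_\lambda]$ is generated by the restrictions to $L$ of the spaces $E(\mu)/f_\lambda$, $\mu\in\Sigma$. The restriction of $f_\lambda$ is the character $\lambda$. So by \eqref{branch},
\begin{equation}\label{ZY}
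Z_\lambda\simeq Y_B\ \text{ for the pair }(L,\sigma),\qquad\text{where }B=\bigcup_{\mu\in\Sigma}\big(\Br(\mu)-\lambda\big)\smallsetminus\{0\}.
\end{equation}

\section{The first branching coefficients}

We keep $\lambda$ and $I$ as above. Note that $-\alpha$ is $I$-dominant for $\alpha\in\Supp\lambda$.

Suppose that a little brother $\lambda-\delta$ is attached to $\alpha=\alpha_p$. If $d=2$, put $n=q-p+1\ge2$. After rescaling the scalar product, there are orthonormal vectors $\varepsilon_1,\dots,\varepsilon_n$ with
\begin{equation}\label{coord}
(\alpha_p,\dots,\alpha_q)=(\varepsilon_1-\varepsilon_2,\ \dots,\ \varepsilon_{n-1}-\varepsilon_n,\ \varepsilon_n),\qquad\delta=\varepsilon_1 .
\end{equation}
If $d=3$, then $\delta=\alpha_\ell+\alpha_s$ and $(\delta,\alpha_s)<0$. In both cases $\delta$ is a short root of $R_0$, it lies in $\alpha+\N I$, and $-\delta$ is $I$-dominant.

\begin{lem}\label{roots}
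Let $\alpha\in\Supp\lambda$. The $I$-dominant elements of $\Pi_I(-\alpha)$ are $-\alpha$ and, if a little brother $\lambda-\delta$ is attached to $\alpha$, also $-\delta$.
\end{lem}

\begin{proof}
We have just seen that the listed elements occur. Let $-\beta\ne-\alpha$ be an $I$-dominant element of $\Pi_I(-\alpha)$. Then $\beta\in\alpha+\N I$ and $|\beta|<|\alpha|$. The set $R_0\cup\{0\}$ is the set of weights of an adjoint representation, so it contains $\Pi_I(-\alpha)$. Hence $\beta$ is a short root of $R_0$, and $\alpha$ is long.

The simple roots occurring in $\beta$ form a connected subset of $I\cup\{\alpha\}$. This subset contains $\alpha$ and a short root, so it contains the chain from $\alpha$ to $\alpha_s$. This means that a little brother $\lambda-\delta$ is attached to $\alpha$.

It remains to prove uniqueness. Suppose $\beta\ne\beta'$ are two such roots. They have the same nonzero projection to $I^\perp$. Their projections to the span of $I$ are both antidominant, and so have nonnegative scalar product. Thus $(\beta,\beta')>0$, and $\beta-\beta'$ is a root of $R_I$, which we may assume positive. Then $(\beta,\beta-\beta')\le0$. But $|\beta|=|\beta'|$ gives $(\beta,\beta-\beta')=\frac12|\beta-\beta'|^2>0$, a contradiction.
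\end{proof}

\begin{prop}\label{coeff}
For every $\alpha\in\Supp\lambda$ we have $\lambda-\alpha\in\Br(\lambda)$. A little brother of $\lambda$ belongs to $\Br(\lambda)$ if and only if it is not resonant.
\end{prop}

\begin{proof}
Fix $\alpha\in\Supp\lambda$. By \eqref{top}, the part of $J_\lambda$ with exponents in $\lambda+\Z I$ is $e^\lambda$. By \eqref{branch} and Lemma \ref{roots}, the part with exponents in $\lambda-\alpha+\Z I$ is $\sum_\beta b_\beta J^I_{\lambda-\beta}$. Here $\beta$ runs over $\{\alpha,\delta\}$ if a little brother is attached to $\alpha$, and over $\{\alpha\}$ otherwise. We have $b_\beta\ne0$ exactly when $\lambda-\beta\in\Br(\lambda)$.

Write
\[
D=D'+2\sum_{\theta\in R^+\smallsetminus R_I}k_\theta\sum_{j\ge1}e^{-j\theta}\partial_\theta,\qquad D'=D_I+\partial_{2(\rho-\rho_I)} .
\]
Since $\rho-\rho_I$ is orthogonal to $I$, we have $D'J^I_\nu=(\nu,\nu+2\rho)J^I_\nu$.

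In the equation $DJ_\lambda=(\lambda,\lambda+2\rho)J_\lambda$, take the terms with exponents in $\lambda-\alpha+\Z I$. The double sum contributes only through $j=1$ and $\theta\in\alpha+\N I$, applied to $e^\lambda$. For these $\theta$ we have $(\lambda,\theta)=(\lambda,\alpha)$. After dividing by $e^\lambda$ we obtain
\begin{equation}\label{key}
\sum_\beta b_\beta\big(2(\lambda+\rho,\beta)-|\beta|^2\big)J^I_{-\beta}=2(\lambda,\alpha)\,\Theta,\qquad
\Theta=\sum_{\theta\in R\cap(\alpha+\N I)}k_\theta e^{-\theta}.
\end{equation}
The factors $2(\lambda+\rho,\beta)-|\beta|^2$ are positive, because $\langle\lambda,\beta^\vee\rangle\ge1$ and $(\rho,\beta)>0$. So $b_\beta\ne0$ if and only if $J^I_{-\beta}$ occurs in $\Theta$. The coefficient of $J^I_{-\alpha}$ in $\Theta$ is $k_\alpha\ne0$. This proves the first assertion.

Now suppose that $\lambda-\delta$ is attached to $\alpha$. Put $k_\ell=k_{\alpha_\ell}=k_\alpha$, $k_s=k_{\alpha_s}=k_\delta$ and $\kappa=\kappa_{\alpha_s}$. Let $c$ be the coefficient of $e^{-\delta}$ in $J^I_{-\alpha}$. Then
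\[
\Theta=k_\ell J^I_{-\alpha}+(k_s-ck_\ell)J^I_{-\delta}.
\]

If $d=3$, then $\langle-\alpha,\alpha_s^\vee\rangle=3$. Formula \eqref{one} for $L$ gives $c=3k_s/(2+\kappa)$. Hence
\[
k_s-ck_\ell=k_s\,\frac{2+\kappa-3k_\ell}{2+\kappa}.
\]

If $d=2$, apply \eqref{rec} for $L$ with $\mu=-\alpha$ and $\nu=-\delta$, in the coordinates \eqref{coord}. The vector $\delta-\alpha=\varepsilon_2$ is the sum of $\alpha_s$ and $n-2$ long roots of $I$. So the factor on the left of \eqref{rec} is
\[
|\alpha|^2-|\delta|^2+2(\rho_I,\varepsilon_2)=1+\kappa+2(n-2)k_\ell .
\]
A term on the right of \eqref{rec}, indexed by $\theta\in R_I^+$ and $j\ge1$, can be nonzero only if $\delta-j\theta$ is a root in $\alpha+\N I$. This forces $j=1$ and $\theta=\varepsilon_i$ with $2\le i\le n$. The weight $-\varepsilon_1+\varepsilon_i$ is $W_I$-conjugate to $-\alpha$, so its coefficient is $1$. Also $(-\varepsilon_1+\varepsilon_i,\varepsilon_i)=1$. The right side is therefore $2(n-1)k_s$, and
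\[
c=\frac{2(n-1)k_s}{1+\kappa+2(n-2)k_\ell},\qquad
k_s-ck_\ell=k_s\,\frac{1+\kappa-2k_\ell}{1+\kappa+2(n-2)k_\ell}.
\]

In both cases $b_\delta=0$ if and only if $dk_\ell=d-1+\kappa$. This is equation \eqref{res}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem A]
Fix a vertex $\lambda\in\Sigma$ of $P$, and let $B$ be as in \eqref{ZY}. By \eqref{top} and Proposition \ref{coeff}, $B$ contains every nonzero $\gamma$ satisfying (a), (b) or (c). We first check that Proposition \ref{affine} applies to $(L,\sigma,B)$, with Hilbert basis $H_\lambda$.

\emph{The lattice.} We have $B\subset\Lambda$, and $B\cup\{0\}$ contains $\Sigma-\lambda$ and $-\Supp\lambda$. Hence $\Z B+\Z R_I=\Lambda$.

\emph{The cone.} The set $P-\lambda$ is $W_I$-stable and contains $B$. Conversely, for $w\in W$ and $\mu\in\Sigma$, the weight $w\mu$ is an exponent of $J_\mu$. By \eqref{branch} it lies in $\conv(W_I\nu)$ for some $\nu\in\Br(\mu)$. Hence $\cone(W_IB)=\cone(P-\lambda)$. This cone contains no line, since $\lambda$ is a vertex.

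\emph{The components.} A component of $I$ that is adjacent to some $\alpha\in\Supp\lambda$ is not orthogonal to $-\alpha\in B$. Any other component of $I$ is a component of $\Delta$. By our standing assumption, it is not orthogonal to some $\mu-\lambda$ with $\mu\in\Sigma$.

By Proposition \ref{affine}, $Z_\lambda$ is normal if and only if $H_\lambda^+\subset B$. It is smooth if and only if, in addition, $H_\lambda$ is a basis of $\Lambda$. In view of Lemma \ref{slice}, it remains to show that every $\gamma\in H^+_\lambda\cap B$ satisfies (a), (b) or (c).

Write $\gamma=\nu-\lambda$ with $\nu\in\Br(\mu)$ and $\mu\in\Sigma$. If $\nu=\mu$, then (a) holds. Otherwise, $\nu\le\mu$ and \eqref{top} give
\[
\mu-\nu\in\alpha^{(1)}+\dots+\alpha^{(t)}+\N I,\qquad t\ge1,\quad\alpha^{(i)}\in\Supp\lambda .
\]
Since $\gamma$ is $I$-dominant, \eqref{sum} for $L$ yields
\[
\gamma\in\Pi_I(\mu-\lambda)+\Pi_I(-\alpha^{(1)})+\dots+\Pi_I(-\alpha^{(t)}).
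\]
By \eqref{stay}, each of these sets consists of nonzero elements of $\cone(P-\lambda)\cap\Lambda$, except for the first one when $\mu=\lambda$. As $\gamma$ lies in the Hilbert basis, we must have $\mu=\lambda$ and $t=1$. By Lemma \ref{roots}, either (b) holds or $\nu$ is a little brother of $\lambda$. In the second case $\nu\in\Br(\lambda)$, so $\nu$ is non-resonant by Proposition \ref{coeff}, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $P=\conv(W\lambda)$, the only vertex in $\Sigma$ is $\lambda$, and $\Lambda=\Z\Delta$. The monoid $M=\cone(P-\lambda)\cap\Lambda$ lies in $-\N\Delta$. Define the \emph{level} of $\gamma\in M$ as the sum of the coefficients in $-\gamma$ of the roots in $\Supp\lambda$. The level is additive and $W_I$-invariant.

By \eqref{sum}, an $I$-dominant $\gamma\in M$ of level $t$ lies in a sum of $t$ sets $\Pi_I(-\alpha)$ with $\alpha\in\Supp\lambda$. (For $t=0$ this says $\gamma=0$.) Each of these sets lies in $M\smallsetminus\{0\}$. Hence all elements of $H_\lambda$ have level $1$, and so $H_\lambda$ is exactly the set of elements of $M$ of level $1$. By Lemma \ref{roots},
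\[
H_\lambda^+=(-\Supp\lambda)\cup\{-\delta:\ \lambda-\delta\text{ is a little brother of }\lambda\}.
\]
The normality assertions now follow from Theorem A.

It remains to solve \eqref{res}. If $m_{\alpha_\ell}=1$, its left side is at most $-2$ and its right side is at least $-1$, so there is no resonance. By the classification \cite[Chapter X, Table VI]{H1}, the irreducible symmetric spaces with non-simply-laced $\Delta$ and $m_{\alpha_\ell}>1$ are the following.
\[
\begin{array}{l|c|c|c}
G/K&R&(m_{\alpha_\ell},m_{\alpha_s},m_{2\alpha_s})&\text{resonant}\\ \hline
\text{non-simply-laced group}&\mathsf B_r,\mathsf C_r,\mathsf F_4,\mathsf G_2&(2,2,0)&\text{yes}\\
\mathrm{SL}_{r+t}/\mathrm S(\mathrm{GL}_r\times\mathrm{GL}_t),\ 2\le r<t&\mathsf{BC}_r&(2,2(t-r),1)&\text{no}\\
\mathrm{Sp}_{2r+2t}/(\mathrm{Sp}_{2r}\times\mathrm{Sp}_{2t}),\ 2\le r<t&\mathsf{BC}_r&(4,4(t-r),3)&\text{no}\\
\mathrm{Sp}_{4r}/(\mathrm{Sp}_{2r}\times\mathrm{Sp}_{2r}),\ r\ge2&\mathsf C_r&(3,4,0)&\text{yes}\\
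\mathrm{SO}_{4r+2}/\mathrm{GL}_{2r+1},\ r\ge2&\mathsf{BC}_r&(4,4,1)&\text{yes}\\
\mathrm E_6/(\mathrm{Spin}_{10}\cdot\C^*)&\mathsf{BC}_2&(6,8,1)&\text{yes}
\end{array}
\]
The last column is obtained by substituting in \eqref{res}.
\end{proof}

\section{Examples}

\noindent\textbf{1. Normality depends on the multiplicities.}
Let $R$ have type $\mathsf B_2=\mathsf C_2$, and let $\Supp\lambda$ consist of the long simple root. For $\mathrm{SO}_5/(\mathrm{SO}_2\times\mathrm{SO}_3)$ the variety $X_\lambda$ is normal; this is the counterexample of \cite[\S4.2]{BGMR}. For $\mathrm{Sp}_8/(\mathrm{Sp}_4\times\mathrm{Sp}_4)$, with the same root system and the same support, $X_\lambda$ is not normal.

\medskip\noindent\textbf{2. A polytope with two dominant vertices.}
Let $G$ be semisimple and simply connected, with $R$ of type $\mathsf C_2$ and any multiplicities. Then $\Omega=\Z^2$ and $\Delta=\{(1,-1),(0,2)\}$. Let $\Sigma$ be any set whose polytope has dominant vertices $(3,0)$ and $(2,2)$. Then $\Lambda=\Z^2$ and
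\[
H^+_{(3,0)}=\{(-1,0),(-1,1),(-1,2)\},\qquad H^+_{(2,2)}=\{(1,-2),(0,-1)\}.
\]
The vectors $(-1,2)$ and $(1,-2)$ satisfy (a), and $(-1,1)$ satisfies (b). The other two satisfy neither (b) nor (c). So $X_\Sigma$ is normal if and only if $\Sigma$ contains $(2,0)$ and $(2,1)$. For the group $\mathrm{Sp}_4$, compare \cite[\S10]{T1}.

\end{document}
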